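# Higgs Couplings without Polarization Tagging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modified Higgs couplings can be probed through longitudinal vector bosons at high energy, but the signal lies under a much larger transverse background. We show that this background need not be removed. Consider same-sign $W$ scattering at tree level and leading power, with reconstructed decays and tagging jets that keep most of the quark energy. The optimal statistical error on the Higgs self-coupling, or on the Higgs coupling to vectors, is then at most three times the limit that no measurement can beat. This holds whatever the size and helicity structure of the transverse background. We also show that in $jjW^\pm W^\pm h$ the jet azimuths alone expose an interference that grows with energy and survives leptonic decays. At linear order it improves the precision by a power $E/m_W$ over analyses of rates and polarization fractions.

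## I. Introduction

A Higgs coupling that departs from its Standard Model (SM) value spoils the cancellations that control amplitudes with longitudinal vector bosons. Henning, Lombardo, Riembau and Riva turned this fact into a measurement program, "Higgs without Higgs" (HwH) [1]. They paired each coupling modifier $\kappa$ with a process that grows with the energy $E$, and estimated the reach by counting events. The amplitudes have since been studied in general effective theories [2,3] and at future colliders [4,5]. Searches for $jjVVh$ now exist, although they hold the self-coupling $\kappa_\lambda$ fixed [6].

A central obstacle is the production of transverse bosons. In vector boson scattering (VBS) the longitudinal SM rate is accidentally suppressed, by a factor quoted as about 2000 [1,7]. The usual remedy is to select longitudinal events [8], and the self-coupling projections of Ref. [5] assume that this can be done with full efficiency.

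A different remedy uses interference between helicities. It appears in the azimuths of decay planes [9] and of tagging jets [10], and spin correlations have been applied to quartic gauge couplings in same-sign VBS [11]. The information in such distributions has been evaluated process by process [12], and compared in examples with the quantum limit of precision [13,14]. Measurements randomized over the whole Hilbert space are known to retain a fixed fraction of that limit [15]. Weak decays act on one particle at a time, however, and we know of no such guarantee for them.

In this letter we prove one. Write the amplitude as $\mathcal A+\delta\kappa\,\mathcal A_1+O(\delta\kappa^2)$, and let $N$ be the number of events that $|\mathcal A_1|^2$ alone would give. For $\kappa_\lambda$ in $jjW^\pm W^\pm h$, and for $\kappa_V$ in $jjW^\pm W^\pm$, the optimal error at linear order obeys

$$\frac{1}{2\sqrt N}\;\le\;\Delta\kappa\;\le\;\frac{3}{2\sqrt N}.\tag{1}$$

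The left inequality is the standard quantum limit. The right one is our main result, and the SM rate does not appear in it. It holds for reconstructed events when the fusing bosons carry small fractions $x_{1,2}$ of the quark energies. We also give weaker bounds for finite $x_i$ and for less complete reconstruction. Table I summarizes the results in terms of the efficiency $\gamma$, defined by $\Delta\kappa=1/(2\sqrt{\gamma N})$.

| Coupling | Hard process | $\hat\sigma$ from $\lvert\mathcal A_1\rvert^2$ | Result |
|---|---|---|---|
| $\kappa_t,\tilde\kappa_t$ | $b_LW^+\to tW^+W^-$ | $m_t^2E^2/(192\pi^3v^6)$ | $\gamma_t+\tilde\gamma_t=1$ |
| $\kappa_\lambda$ | $W^+W^+\to W^+W^+h$ | $9m_h^4/(256\pi^3v^6)$ | $\gamma\ge1/9$ |
| $\kappa_\lambda$ | $W^+W^+\to W^+W^+W^+W^-$ | $9m_h^4E^2/(8192\pi^5v^8)$ | $\gamma\ge1/18$ |
| $\kappa_{\gamma\gamma,Z\gamma}$ via $\mathcal O_{WW}$ | $W^+W^+\to W^+W^+$ | $\propto E^2$ | $\gamma\ge1/100$ |
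| $\kappa_V$ | $W^+W^+\to W^+W^+$ | $E^2/(8\pi v^4)$ | $\gamma\ge1/9$ |

*Table I. Hard cross sections before cuts, which determine $N$, and the efficiencies derived below for $x_i\to0$.*

## II. High-Energy Processes

Events form a Poisson process with density $\mu=\sum|\mathcal A+\delta\kappa\,\mathcal A_1+\dots|^2$. The sum runs over whatever is unobserved, and we absorb luminosity and phase space into the measure. The Fisher information at the SM point is $I=\int(\partial\mu)^2/\mu$, with $\partial=\partial/\partial\delta\kappa$. The smallest standard deviation of a locally unbiased estimator is $\Delta\kappa=I^{-1/2}$, and the observable $\partial\ln\mu$ attains it [16].

The Cauchy–Schwarz inequality gives $(\partial\mu)^2\le4\mu\sum|\mathcal A_1|^2$, so every analysis has

$$\gamma=\frac{I}{4N}\le1 .\tag{2}$$

If each observed configuration has a single amplitude, then

$$\gamma=\langle\cos^2\psi\rangle,\qquad \psi=\arg P,\qquad P=\mathcal A/\mathcal A_1 .\tag{3}$$

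Averages and probabilities are weighted by $|\mathcal A_1|^2$ unless stated otherwise. The magnitude of the SM amplitude has cancelled, so it remains to show that $P$ cannot stay close to the imaginary axis.

Consider two quarks that emit same-sign $W$ bosons, which scatter into $k\ge1$ vector bosons and possibly some Higgs bosons. We work at tree level with narrow widths. We take $m_W$ and the jet transverse momenta $\mathbf p_{1,2}$ small compared with the hard energy $E$, at fixed $x_i$ and away from soft or collinear hard configurations. In this limit the amplitude reduces to its double $W$ pole, whose residue is the on-shell hard amplitude contracted with the quark currents [17]. Up to a common factor,

$$\mathcal A=T(e_1,\dots,e_{k+2}),\qquad \mathcal A_1=D(e_1,\dots,e_{k+2}).\tag{4}$$

Here $T$ and $D$ are the hard amplitudes in a basis of linear polarizations, with $\hat z$ denoting the longitudinal one for each boson. For emitted and decaying $W$ bosons respectively,

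$$e_i=\hat z+\frac{\mathbf p_i-it_i\,\hat z\times\mathbf p_i}{(1-t_i)\,m_W},\qquad t_i=\frac{x_i}{2-x_i},\tag{5}$$

$$e_j=\hat z-\sinh\eta_j\,\hat\rho_j-i\cosh\eta_j\,\hat\varphi_j,\qquad \cos\theta_j=\tanh\eta_j .\tag{6}$$

The signs of the individual terms will play no role.

Equation (5) expresses the splitting functions of Ref. [17] in the linear basis. The components of the current $J$ along $\mathbf p$, $\hat z\times\mathbf p$ and $\hat z$ have moduli in the ratio $(2-x)|\mathbf p|:x|\mathbf p|:2(1-x)m_W$. Their phases follow from $J^\mu J^{\nu*}$, whose imaginary part connects only the normal to the emission plane with the other two directions.

Equation (6) is the decay current $\hat\theta+i\hat\varphi$ divided by its $z$ component. The fermion has direction $n_j=(\theta_j,\varphi_j)$ in the $W$ rest frame, and $\hat\rho_j,\hat\varphi_j$ are cylindrical unit vectors.

The only property of the SM that our bounds use is that **$T$ is real**. In unitary gauge every bosonic vertex and propagator is $i$ times a real tensor, and a tree has one more vertex than it has propagators. The same argument makes $D$ real for the bosonic couplings of Table I. We call $D$ *longitudinal* if only $D(\hat z,\dots,\hat z)$ is nonzero. By the equivalence theorem [18], this holds at leading power for the $\kappa_\lambda$ and $\kappa_V$ processes in the table.

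The following bounds hold for every real $T\ne0$, at each value of the hard momenta and of $x_i$. They therefore survive any cuts on these variables. If $D$ is longitudinal and the directions $n_j$ of $k$ decaying $W$ bosons are measured, then

$$\gamma\ge\frac{2}{9k}\qquad(x_i\to0),\tag{7}$$

$$\gamma\ge\frac{1-3.1\,(t_1+t_2)}{2+9k/2}\qquad(\text{any }x_i).\tag{8}$$

If only the unoriented decay axes are measured, as for untagged hadronic $W$ or $Z$ decays, then

$$\gamma\ge10^{-k}\quad(x_i\to0,\ \text{any real }D),\qquad \gamma\ge\frac{10^{-k}}{18}\quad(\text{any }x_i,\ D\text{ longitudinal}).\tag{9}$$

The limit $x_i\to0$ is taken after the high-energy limit and amounts to setting $t_i=0$. For $k=2$, Eqs. (2) and (7) give Eq. (1). Equation (8) replaces its factor 3 by 4.1 for $x_i\le0.1$, and by 6 for $x_i\le0.2$.

**A single decay.** We first show that $P$ cannot change the sign of its imaginary part without spending time near the real axis. Let $D$ be longitudinal and fix everything except one direction $n$. By Eq. (6),

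$$P=X+iY=b+a\,e^{\eta-i\varphi}+c\,e^{-\eta+i\varphi},$$

with complex $a,b,c$. The weight $\sin^2\theta$ makes $\varphi$ uniform and gives $\eta$ the density $\frac34\cosh^{-4}\eta$. Let $q(\eta)\le\frac12$ be the fraction of azimuths at which $Y$ and $\mathrm{Im}\,b$ have opposite signs, with $q=\frac12$ if $\mathrm{Im}\,b=0$. We claim that

$$\langle\cos^2\psi\rangle_n\ge\tfrac49\langle q\rangle .\tag{10}$$

Constant $P$ is trivial. Otherwise, at fixed $\eta$, $P$ traces an ellipse with axis ratio $r=|\tanh(\eta-\eta_0)|$, where $e^{2\eta_0}=|c/a|$. If $ac=0$, then $r=1$. Assume $q,r>0$, and consider the double wedge $K=\{X^2>\ell^2Y^2\}$ for $\ell>0$.

Map the ellipse linearly to a unit circle, on which the measure is uniform. If $\sigma_-\le\sigma_+$ are the semi-axes, the form $X^2-\ell^2Y^2$ acquires eigenvalues $\lambda_+\ge\sigma_-^2$ and $0>\lambda_-\ge-\ell^2\sigma_+^2$. The opening angle $\omega$ of the image of $K$ therefore satisfies

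$$\tan(\omega/2)=\sqrt{\lambda_+/|\lambda_-|}\ge r/\ell .$$

The image of the real axis lies in the wedge and cuts the circle. There are three cases.

1. The apex is inside or on the circle. By the intersecting-chords theorem, the arcs in the wedge add up to $2\omega$.
2. The apex is outside, and the real axis can be rotated about it to both edges of the wedge while still meeting the circle. By the secant theorem, the two arcs in the wedge differ by $2\omega$, so they add up to at least $2\omega$.
3. The apex is outside, and one of these rotations reaches a tangent first. The wedge then contains a whole arc cut off by the real axis, which has probability at least $q$.

Since $2q\le1$, in all cases

$$\Pr\nolimits_\varphi(K)\ge\min\Big\{q,\frac2\pi\arctan\frac r\ell\Big\}\ge2q\,\min\Big\{\frac12,\frac2\pi\arctan\frac r\ell\Big\}.$$

Now $\langle\cos^2\psi\rangle_\varphi=\int_0^\infty\Pr_\varphi(K)\,d\nu$, with $d\nu=2\ell\,d\ell/(1+\ell^2)^2$. Hence $\langle\cos^2\psi\rangle_\varphi\ge2q\,\tau(r)$, where $\tau$ is the increasing function

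$$\tau(r)=\int_0^\infty\min\Big\{\frac12,\frac2\pi\arctan\frac r\ell\Big\}d\nu\;\ge\;\frac{r}{1+r}-\Big(\frac2\pi-\frac12\Big)r^2 .\tag{11}$$

The first term on the right is the integral without the cap at $\frac12$. The second bounds the excess from $\ell<r$, using $d\nu\le2\ell\,d\ell$. If $ac=0$, Eq. (10) follows from $\tau(1)>2/9$.

For $ac\ne0$, the squared amplitude of the oscillation of $Y$ is $2|ac|\cosh2(\eta-\eta_0)-2\,\mathrm{Re}(ac)$. Both $q$ and $\tau$ are thus nondecreasing in $|\eta-\eta_0|$, and Chebyshev's association inequality gives $\langle q\tau\rangle\ge\langle q\rangle\langle\tau\rangle$. The density of $\eta$ is even and decreases with $|\eta|$, so $\langle\tau\rangle$ is smallest at $\eta_0=0$. There $r$ has density $\frac32(1-r^2)$ on $[0,1]$, and

$$\langle\tau\rangle\ge\frac14-\frac15\Big(\frac2\pi-\frac12\Big)=0.2226\ldots>\frac29 .$$

This proves Eq. (10).

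**Several decays.** Let $S=\operatorname{sign}\mathrm{Im}\,P$. By analyticity, either $\mathrm{Im}\,P$ vanishes identically and $\gamma=1$, or $S=\pm1$ almost everywhere.

The reversal $n_j\to-n_j$ preserves the measure and conjugates $e_j$. If it changes $S$, one of the two configurations has the sign counted by $q$. By Eq. (10), this has probability at most $2\langle q\rangle\le\frac92\gamma$. Reversing the $k$ directions one after another gives

$$\Pr\big[S(n)\ne S(-n)\big]\le\tfrac92k\gamma .\tag{12}$$

At $t_i=0$ the vectors $e_{1,2}$ are real. Because $T$ is real, reversing all directions conjugates $P$. The left side of Eq. (12) is then 1, which proves Eq. (7).

The constant is close to optimal for small $k$. If exactly one outgoing boson is transverse and linearly polarized, the ellipse is centered with its minor axis real, and $\gamma=\langle r/(1+r)\rangle=\frac14$. No bound valid for all real $T$ can therefore lower the factor 3 in Eq. (1) below 2.

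At finite $t_i$, let $P'$ be $P$ with $e_{1,2}$ conjugated, and let $\psi'$ be its phase. Then $P'(n)=\overline{P(-n)}$, so $\langle\cos^2\psi'\rangle=\gamma$. Whenever $S(n)=S(-n)$, the points $P$ and $P'$ lie on opposite sides of the real axis. If their relative angle is also at most $\pi/2$, then $\cos^2\psi+\cos^2\psi'\ge1$, an event of probability at most $2\gamma$. Therefore

$$1\le\big(\tfrac92k+2\big)\gamma+\Pr\big[\,|\arg(P/P')|>\pi/2\,\big].\tag{13}$$

To bound the last term, conjugate $e_1$ and $e_2$ in turn. At each step the amplitude has the form $R-it\,\partial_\phi R$, where $R$ is a trigonometric polynomial of degree one in the jet azimuth $\phi$. The step multiplies it by $(1+i\xi)/(1-i\xi)$, with

$$\xi=t\,\frac{\partial_\phi R}{R}=\frac{it}{2}\sum_{l=1,2}\frac{e^{i\phi}+w_l}{e^{i\phi}-w_l}.$$

The $w_l$ are the roots of $e^{i\phi}R$ as a polynomial in $e^{i\phi}$, possibly at infinity. The phase changes by at most $\pi/4$ if $|\xi|\le y\equiv\tan(\pi/8)$.

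Each term of the sum has modulus at most $\max\{1,|\cot\frac12(\phi-\arg w_l)|\}$. For $t\le y$ this gives

$$\Pr(|\xi|>y)\le\frac4\pi\arctan\frac ty\le3.1\,t .$$

Inserting this in Eq. (13) proves Eq. (8), which is trivial if some $t_i>y$.

**Unoriented decays.** Contract the two incoming indices of $T$ and $D$ with $e_{1,2}$, and call the resulting tensors $U$ and $V$. Summing over orientations and fermion helicities gives

$$\mu=(\tfrac32)^k\,U^\dagger\Pi U,\qquad \Pi=\bigotimes_j(1-n_jn_j^T).$$

In both cases of Eq. (9), $V$ is real, so $\partial\mu=2(\frac32)^kV^T\Pi\,u$ with $u=\mathrm{Re}\,U$. Also $\mu\le(\frac32)^k|U|^2$.

Let $\mathbb E$ denote the uniform average over axes. For one boson,

$$\mathbb E\,\Pi_{ab}\Pi_{cd}=\tfrac1{15}\,(6\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).$$

As quadratic forms on matrices, the first term and the sum of the other two are both positive semidefinite. We may thus drop the first term in every factor, which leaves

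$$\mathbb E\,(V^T\Pi u)^2\ge15^{-k}\sum_{\mathcal J\subseteq\{1,\dots,k\}}\mathrm{Tr}\big(\rho^V_{\mathcal J}\rho^u_{\mathcal J}\big)\ge15^{-k}|V|^2|u|^2 .$$

Here $\rho_{\mathcal J}$ are the partial traces of $VV^T$ and $uu^T$ over the bosons outside $\mathcal J$. Every term is nonnegative, and we kept $\mathcal J=\emptyset$. This step is a version of Bombieri's inequality [19]. Since the density of $N$ is $|V|^2$, we obtain

$$\gamma\ge10^{-k}\,\big\langle|\mathrm{Re}\,U|^2/|U|^2\big\rangle .$$

At $t_i=0$, $U$ is real, which proves the first part of Eq. (9).

For the second part, average over the two jet azimuths. Each component of $U$ has nine Fourier modes, so $|U|^2\le9\langle|U|^2\rangle$. By Eq. (5), $\langle e_ie_i^T\rangle$ is diagonal with nonnegative entries, the transverse ones being proportional to $1-t_i^2$. Hence $\langle U^TU\rangle\ge0$ and $\langle|\mathrm{Re}\,U|^2\rangle\ge\frac12\langle|U|^2\rangle$. Together these give the factor $1/18$.

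We now turn to the individual couplings. In Table I we use the massless phase-space volumes $1/(8\pi)$, $E^2/(256\pi^3)$ and $E^4/(24576\pi^5)$ for two, three and four particles. For longitudinal signals, $N$ follows by multiplying by the luminosity and branching ratios and folding with the flux $g^2(1-x)/(16\pi^2x)$ per quark.

**The top Yukawa.** Take

$$\delta\mathcal L=-\frac{\sqrt2m_t}{v}(\delta\kappa_t+i\tilde\kappa_t)\Big(\frac{|H|^2}{v^2}-\frac12\Big)\bar Q_L\tilde Ht_R+\text{h.c.}$$

The leading $bW\to tWW$ amplitude is a contact term with a right-handed top. Its square is $16m_t^2\,p_b\!\cdot\!p_t/v^6$ per unit coupling, and $2p_b\!\cdot\!p_t$ averages to $E^2/3$.

The SM amplitude now contains a fermion line and need not be real, so Eq. (7) does not apply. However, the amplitudes for $\delta\kappa_t$ and $\tilde\kappa_t$ differ only by a factor $\pm i$, and all decays proceed through charged currents. For fully reconstructed events, Eq. (3) then gives

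$$\gamma_t+\tilde\gamma_t=\langle\cos^2\psi+\sin^2\psi\rangle=1 .\tag{14}$$

The transverse background redistributes information between the CP-even and CP-odd couplings without reducing the sum.

**The Higgs self-coupling.** The potential $\delta\kappa_\lambda\,(m_h^2/2v^4)(|H|^2-v^2/2)^3$ gives $|D|=6m_h^2/v^3$ for $W^+W^+\to W^+W^+h$. For $W^+W^+\to W^+W^+W^+W^-$ it gives $|D|=18m_h^2/v^4$. Equation (7) applies with $k=2$ and $k=4$.

The first process is the one analyzed in Ref. [1], and there the gain is parametric. Bosonic amplitudes of the unbroken theory contain an even number of scalars. The leading components of $T$, of order $1/E$, therefore have an odd number of transverse bosons, and all others carry an extra factor $m_W/E$.

Integrating over the jet and decay azimuths removes interference between different helicities, and with it the leading term of $\partial\mu$. Analyses of rates, polar angles or jet transverse momenta thus have

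$$\gamma_{\text{no azimuth}}=O(m_W^2/E^2).\tag{15}$$

Equations (7)–(9) show that this suppression can be avoided entirely.

In fact the decay angles are not needed to avoid it. Let $\mathbf a_i$ be the real transverse vector that gives the leading amplitude when incoming boson $i$ is transverse and the other three are longitudinal. After integrating over both decays, Eq. (5) gives

$$\frac{\partial\mu}{\mu}=\frac{2DF}{|U|^2},\qquad F=\sum_{i=1,2}\frac{\mathbf a_i\cdot\mathbf p_i}{(1-t_i)\,m_W},\qquad \gamma_{\rm jets}=\Big\langle\frac{F^2}{|U|^2}\Big\rangle .\tag{16}$$

To see that $\mathbf a_i\ne0$, let the Higgs approach the direction of the incoming momentum $k_i$. In the unbroken theory only the splitting $W_T^+\to h\,\phi^{+*}$ has a pole there, so

$$\mathbf a_i\to\pm\frac{g\,\mathbf p_{h\perp}}{2k_i\cdot p_h}\left[-\frac{2m_h^2}{v^2}+\frac{g^2+g'^2}{4}\Big(\frac{\hat s-\hat u}{\hat t}+\frac{\hat s-\hat t}{\hat u}\Big)\right].\tag{17}$$

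The bracket is the $\phi^+\phi^+\to\phi^+\phi^+$ amplitude, which is strictly negative in the physical region. By analyticity, $\mathbf a_i\ne0$ for generic hard momenta.

Both $F$ and $U$ scale as $1/E$, so $\gamma_{\rm jets}$ tends to a positive constant for any $x_i$. The relative modulation $\partial\mu/\mu$ grows linearly with $E$. Where Eq. (17) dominates, the interference is proportional to $\cos(\phi_{\rm jet}-\phi_h)$.

This observable survives when both $W$ bosons decay leptonically. Up to corrections of order $m_W/E$, the leptons give the two $W$ directions. Transverse momentum balance against the Higgs then fixes both $W$ energies, except on coplanar configurations. All variables in Eq. (16) are thus measured.

Compared with Eq. (15), the linear-order error in a high-energy bin improves by a factor of order $E/m_W$. Even perfect tagging of the two outgoing polarizations would not achieve this without the jet azimuths. Since $\mathbf a_i\ne0$, the tagged sample would still be dominated by a background that does not interfere.

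**Couplings to $\gamma\gamma$ and $Z\gamma$.** The operator $\mathcal O_{WW}=g^2|H|^2W^a_{\mu\nu}W^{a\mu\nu}$ gives same-sign amplitudes that grow as $E^2$ and have two transverse legs. Helicity selection rules suppress their inclusive interference [1,20]. The first part of Eq. (9) holds for any real $D$, so the decay axes retain $\gamma\ge1/100$. The linear-order information then grows as fast as the squared amplitude. The operator $\mathcal O_{BB}$ requires other channels, which we do not treat.

**Couplings to $WW$ and $ZZ$.** The growing part of the same-sign longitudinal amplitude is $-(1-\kappa_V^2)E^2/v^2$, so $D=2E^2/v^2$. If only the hard momenta are used, the interference involves only the all-longitudinal SM amplitude. The efficiency then equals the fraction of SM events that are all-longitudinal, which is where the accidental suppression of Ref. [7] enters. With reconstructed decays, Eq. (7) gives $\gamma\ge1/9$ however small that fraction is.

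**Coupling to gluons.** In $gg\to ZZ$ the gluon helicities are unobserved, and $q\bar q\to ZZ$ adds incoherently. Here we obtain only the ceiling of Eq. (2).

## III. Comments

The bounds extend to fits of several couplings. Define $N_{ab}=\int\mathrm{Re}\,(\mathcal A_{1,a}^*\mathcal A_{1,b})$ and apply the proofs to every real linear combination of the couplings. For $x_i\to0$ this gives the matrix inequality

$$4\gamma_{\min}N_{ab}\preceq I_{ab}\preceq4N_{ab}.$$

Here $\gamma_{\min}=2/(9k)$ if all the amplitudes are longitudinal, and $\gamma_{\min}=10^{-k}$ for any real amplitudes. Inverting it brackets the marginalized errors, so the transverse background creates no new flat direction.

The Higgs need not belong to a doublet. The tree amplitudes used for $\kappa_\lambda$ contain no $h^n$ vertex with $n\ge4$ [2]. Since only first derivatives of the amplitude enter $I$, the sensitivity also does not rest on squared dimension-six terms.

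Equation (1) can be compared directly with event counting. In a bin with $N_{\rm SM}$ expected events and negligible inclusive interference, counting is sensitive to $\delta\kappa\simeq N_{\rm SM}^{1/4}/\sqrt N$. Equation (1) improves on this by at least $\frac23N_{\rm SM}^{1/4}$, and its error falls as the square root of the luminosity rather than the fourth root. Reading $\Delta\kappa$ as a Gaussian interval requires $N_{\rm SM}\gg1$. The gain is therefore modest in sparsely populated bins and increases with statistics.

Our bounds concern statistical errors at tree level and leading power. They omit radiative corrections, detector resolution and cuts on decay angles. An additional incoherent background, such as QCD production or misidentified bosons, lowers $\gamma$ by at most a factor $1+B$ if its density is everywhere below $B\mu$.

The requirements on reconstruction differ between the results:

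- Equations (7) and (8) need oriented decay directions, from reconstructed neutrinos or flavor tags.
- Equation (9) needs only the decay axes and the boson species.
- Equation (16) needs no decay angles, but its constant depends on the SM amplitude and we have not evaluated it.

At finite $x_i$, Eqs. (8), (9) and (14) refer to a definite quark or antiquark on each light line. The two have the same $e_i$ as $x_i\to0$, and the same $F$ at any $x_i$. When the forward fermions are neutrinos, as in $W$ fusion at lepton colliders, only Eq. (2) applies.

## IV. Conclusions

We have determined, within a factor of three, the best statistical precision on $\kappa_\lambda$ and $\kappa_V$ in reconstructed same-sign $W$ scattering at small $x_i$. It is fixed by the contact cross sections of Table I and does not depend on the transverse background. The reason is that bosonic tree amplitudes are real and weak decays are chiral, which forces a finite part of the SM amplitude to be in phase with the signal.

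For the self-coupling, the azimuthal correlation between the tagging jets and the hard system contains an interference that is larger by a power of the energy than the inclusive one. It is accessible in the same-sign dilepton final state already used in searches. For the top Yukawa we obtained a sum rule, but no separate bound on the CP-even coupling.

We have not derived new HL-LHC intervals. That requires a simulation with reducible backgrounds and higher orders, for which Eq. (16) is the natural first target.
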